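\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title{On complements of non-exceptional threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J30, 14J45, 14E30}

\begin{abstract}
We give a short proof of the theorem of Birkar and Liu that non-exceptional klt Fano threefolds have complements of explicitly bounded index. The main step is a lifting theorem valid in every dimension: the image of the anti-canonical ring on a minimal lc center is the ring of invariants of a finite group. Together with a cyclic cover argument of Loginov, it recovers Loginov's sharp bound $66$ and extends that bound to all non-exceptional threefold pairs with standard coefficients.
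\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic zero.

Complements were introduced by Shokurov \cite{Sho92}, and Birkar proved that Fano varieties of fixed dimension have complements of bounded index \cite{Bir19}. Small explicit bounds are expected when the variety is non-exceptional, because a complement should then come from an lc center. For surfaces this gives the indices $1,2,3,4,6$ \cite{Sho00}. In higher dimension, complements have been lifted from divisors \cite{PS01} and from lc centers of dimension at most one \cite{FFMP25}.

\medskip

\noindent\textbf{Complements of non-exceptional Fano threefolds}. A klt Fano variety $X$ is \emph{non-exceptional} if $(X,D)$ fails to be klt for some $0\leq D\sim_{\Rr}-K_X$. By \cite[Theorem 1.7]{Bir21}, this is the condition $\alpha(X)\leq 1$. Our purpose is to give a simple proof of the following result.

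\begin{thm}[{Birkar--Liu \cite[Theorem 1.1]{BL23}}]\label{thm: BL}
Let $X$ be a non-exceptional klt Fano threefold. Then $X$ has an $N$-complement with
$$N<192\cdot (42)!\cdot 84^{128\cdot 42^5}.$$
\end{thm}

Loginov has recently lowered the bound to $66$ for threefolds of Fano type with zero boundary, and has shown that $66$ is sharp \cite[Theorem 1.6]{Log26}.

\medskip

\noindent\textbf{Pairs with standard coefficients}. Our proof also reaches $66$. It allows a boundary and needs no Fano type hypothesis.

\begin{thm}[Complements of non-exceptional pairs]\label{thm: main}
Let $(X,B)$ be a projective pair of dimension at most $3$ with standard coefficients. Assume that it has a $\Qq$-complement which is not klt. Then it has an $N$-complement which is not klt, where
\begin{enumerate}
\item $N\in\{1,2,3,4,6\}$ if $\dim X\leq 2$, and
\item $N\leq 66$ if $\dim X=3$.
\end{enumerate}
\end{thm}

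Part (1) is due to Shokurov \cite{Sho00} and is reproved along the way. As far as we know, part (2) is new in this generality.

\medskip

\noindent\textit{Structure of the proof}. A standard use of the minimal model program replaces $(X,B)$ by a dlt pair $(Y,\Delta)$ such that $\lfloor\Delta\rfloor\neq0$ and $L:=-(K_Y+\Delta)$ is semi-ample. Let $V$ be a minimal lc center. We study all multiples of $L$ at once, through the ring
$$R(Y)=\bigoplus_{n\geq0}H^0(Y,\lfloor nL\rfloor)$$
and the corresponding ring $R(V)$. There are two steps.
\begin{enumerate}
\item The total space of $K_Y+\Delta$ carries a log Calabi--Yau pair of index one, and it is projective over the affine variety $\Spec R(Y)$. The center $V$ gives a minimal lc center $W\subset\Spec R(Y)$. By general properties of lc centers, $W$ is normal and $\Spec R(V)\to W$ is Galois, say with group $G$. Functions on a closed subvariety of an affine variety extend. Hence $R(Y)\to R(V)^G$ is surjective, and $G$-invariant complements lift from $V$ to $Y$ (Theorem \ref{thm: lift}).
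\item The group $G$ preserves a volume form up to sign. This allows us to find a $G$-invariant complement of small index when $\dim V\leq2$.
\end{enumerate}

The first step does not depend on the Iitaka dimension of $L$ or on whether $(Y,\Delta)$ is plt. The proof in \cite{BL23} is divided according to both. It uses the canonical bundle formula, complements of generalized pairs, Shokurov's inductive theorem, effective boundedness of log del Pezzo surfaces, and either \cite{FFMP25} or gluing on slc surfaces. In \cite{Log26}, exceptional surfaces are handled by a short cyclic cover argument. However, Shokurov's inductive theorem remains an input there, and the passage to threefolds still separates plt from non-plt pairs and draws on \cite{FFMP25}. We keep the cyclic cover, and the lifting theorem replaces the rest. Beyond standard minimal model theory and classical surface theory, the only input to Theorem \ref{thm: main} is Theorem \ref{thm: centers}, which contains no statement about complements or their indices.

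Several ideas are borrowed. Lemma \ref{lem: cover} is Loginov's argument \cite[Lemmas 2.4 and 3.1]{Log26}, which we prove in the form we need. The cone of a $\Qq$-divisor is Demazure's construction \cite{Dem88}. The Galois property of minimal lc centers and the comparison of their residues are due to Koll\'ar \cite{Kol16}. The principle that invariant sections on minimal lc centers should extend goes back to Fujino \cite{Fuj00,Fuj01}, and it was applied to complements in \cite{FFMP25}. Descent along a double cover appears in \cite{BL23}. Our contribution is to apply Koll\'ar's theory on the anti-canonical cone, where it gives the extension in each degree with no loss in the index.

\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: prelim} fixes notation and states the results we quote. Section \ref{sec: lift} proves the lifting theorem. Sections \ref{sec: curves} and \ref{sec: exc} construct invariant complements on log Fano curves and on exceptional centers. Section \ref{sec: proof} proves Theorems \ref{thm: main} and \ref{thm: BL}.

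\section{Preliminaries}\label{sec: prelim}

Our terminology follows \cite{KM98,Kol13}. Divisors have rational coefficients unless stated otherwise.

\subsection{Pairs and singularities}

A \emph{contraction} is a projective morphism $f$ with $f_*\mathcal O=\mathcal O$. The \emph{standard coefficients} are $1$ and the numbers $1-\frac1b$, where $b$ is a positive integer. Lc centers are proper subvarieties, and \emph{minimal} refers to inclusion.

An lc pair has a $\Qq$-factorial dlt modification \cite[Theorem 3.1]{KK10}. It can be obtained by a relative MMP from a log resolution, so we may take it to be an isomorphism over the log smooth locus.

Let $V$ be an lc center of a dlt pair $(Y,\Delta)$. Then $V$ is normal, and $(Y,\Delta)$ is log smooth with reduced boundary at the generic point of $V$. The iterated residue, which is defined up to sign, gives the adjunction $(K_Y+\Delta)|_V=K_V+\Delta_V$. The pair $(V,\Delta_V)$ is dlt, and it is klt exactly when $V$ is minimal \cite[Theorems 4.16 and 4.19]{Kol13}. If $\Delta$ has standard coefficients, then so does $\Delta_V$ \cite[Lemma 4.2]{Sho92}.

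Under a finite crepant morphism, log discrepancies are multiplied by ramification indices. Thus the source is lc (resp.\ klt) if and only if the target is, and lc centers map onto lc centers \cite[Proposition 5.20 and its proof]{KM98}.

\subsection{Complements}

\begin{defn}
A \emph{$\Qq$-complement} of a projective pair $(X,B)$ is a divisor $B^+\geq B$ such that $(X,B^+)$ is lc and $K_X+B^+\sim_{\Qq}0$. It is an \emph{$n$-complement} if moreover $n(K_X+B^+)\sim0$. We call it klt if $(X,B^+)$ is klt.
\end{defn}

These $n$-complements are the monotonic $n$-complements of \cite{BL23}.

\begin{lem}\label{lem: segment}
Assume that $(X,B)$ has a klt $\Qq$-complement $D_0$. Let $D_1\geq B$ be an $\Rr$-divisor such that $K_X+D_1\sim_{\Rr}0$ and $(X,D_1)$ is not klt. Then $(X,B)$ has a $\Qq$-complement which is not klt.
\end{lem}
\begin{proof}
Write $D_1=-K_X+\sum r_i\Div h_i$, and fix a prime divisor over $X$ with non-positive log discrepancy for $(X,D_1)$. This inequality and $D_1\geq B$ are finitely many rational linear conditions on the $r_i$, so we may take the $r_i$ rational. The first non-klt point on the segment from $D_0$ to $D_1$ is then rational and lc.
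\end{proof}

\subsection{Minimal lc centers}

\begin{thm}[Ambro, Fujino, Koll\'ar, Koll\'ar--Kov\'acs]\label{thm: centers}
Let $(Z,\Theta)$ be a dlt pair with $K_Z+\Theta\sim_{\Qq}0$, and let $f:Z\to C$ be a contraction. Let $U$ be a minimal lc center, $W:=f(U)$, and $U\to T\to W$ the Stein factorization.
\begin{enumerate}
\item If $U'$ is an lc center and $f(U')$ meets $W$, then $W\subset f(U')$.
\item $W$ is normal.
\item The extension $k(T)/k(W)$ is Galois. If $U$ is a divisor, its degree is at most $2$.
\item Assume that $\Theta=-\Div\Omega$ for a rational top form $\Omega$. If $U'$ is a minimal lc center with $f(U')=W$, then there is a birational map $U'\dashrightarrow U$ over $W$ which identifies the residues of $\Omega$ up to sign.
\end{enumerate}
\end{thm}

Part (1) follows from \cite[Theorem 10]{Kol16}. Given (1), part (2) is \cite[Proposition 4.8]{Amb03} or \cite[Theorem 6.3.11]{Fuj17}, applied to the quasi-log structure which $f$ defines on $C$. The Galois property is \cite[Proposition 19]{Kol16}. If $U$ is a divisor, it is a connected component of $\lfloor\Theta\rfloor$, and the intersection of $\lfloor\Theta\rfloor$ with a fiber of $f$ has at most two connected components \cite[Proposition 5.1]{KK10}. This gives the degree bound. Part (4) is \cite[Proposition 14]{Kol16} with $m=2$; the map there is a composition of $\mathbb P^1$-links over $C$. See also \cite[Sections 4.4 and 4.5]{Kol13}.

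\section{Anti-canonical rings and their restriction to lc centers}\label{sec: lift}

\subsection{The anti-canonical cone}

\begin{setup}\label{setup}
Let $(Y,\Delta)$ be a projective dlt pair with standard coefficients such that $L:=-(K_Y+\Delta)$ is semi-ample. Here $K_Y=\Div\omega$ for a rational top form $\omega$. For an indeterminate $t$, put
$$\widehat Y:=\Spec_Y\bigoplus_{n\geq0}\mathcal O_Y(\lfloor nL\rfloor)t^n,\qquad R(Y):=\bigoplus_{n\geq0}H^0(Y,\lfloor nL\rfloor)t^n,\qquad \Omega_Y:=dt\wedge\omega.$$
Thus $k(\widehat Y)=k(Y)(t)$, and $R(Y)$ is the ring of regular functions on $\widehat Y$. These objects do not depend on $\omega$: replacing $(\omega,t)$ by $(u\omega,t/u)$ with $u\in k(Y)^*$ leaves them unchanged. An element $\lambda\in k^*$ acts by $t\mapsto\lambda t$ and multiplies $\Omega_Y$ by $\lambda$. Let $\widehat\Delta$ be the reduced preimage of $\lfloor\Delta\rfloor$ in $\widehat Y$.
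\end{setup}

For $n>0$ and $0\neq s=ht^n\in R(Y)_n$, put
$$\Delta_s:=-K_Y+\tfrac1n\Div h\geq\Delta.$$
We call $s$ \emph{lc} (resp.\ \emph{klt}) if $(Y,\Delta_s)$ is so. The $n$-complements of $(Y,\Delta)$ are exactly the divisors $\Delta_s$ with $s\in R(Y)_n$ lc. A product of lc elements is lc, since $\Delta_{ss'}$ is a convex combination of $\Delta_s$ and $\Delta_{s'}$.

If $V$ is an lc center, then $(V,\Delta_V)$ also satisfies Set-up \ref{setup}. This defines $\widehat V$, $R(V)$ and $\Omega_V$.

\begin{lem}\label{lem: cone}
In Set-up \ref{setup}, the following hold.
\begin{enumerate}
\item $\widehat Y$ is normal, $R(Y)$ is finitely generated, and $\widehat Y\to\Spec R(Y)$ is a contraction.
\item $\Div\Omega_Y=-\widehat\Delta$. A non-zero $s\in R(Y)_n$, $n>0$, is lc if and only if $(\widehat Y,\widehat\Delta+\frac1n\Div s)$ is lc.
\item $(\widehat Y,\widehat\Delta)$ is dlt. Its lc centers are the varieties $\widehat V$, where $V$ is an lc center of $(Y,\Delta)$, and the residue of $\Omega_Y$ on $\widehat V$ is $\pm\Omega_V$.
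\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose $m>0$ such that $mL$ is Cartier and base-point-free. Consider the line bundle
$$p:A:=\Spec_Y\bigoplus_{j\geq0}\mathcal O_Y(jmL)t^{jm}\to Y,$$
with zero section $Y_0$. Over any open subset of $Y$, the function $ht^n$ is regular on $\widehat Y$ exactly when its $m$-th power is regular on $A$. Hence $\nu:\widehat Y\to A$ is the normalization of $A$ in $k(Y)(t)$. The sections of $mL$ embed $A$ as a closed subvariety of some $Y\times\mathbb A^l$. So $\widehat Y\to\mathbb A^l$ is projective, and its Stein factorization gives (1).

(2) Put $\Delta_A:=p^*\Delta+(1-\frac1m)Y_0$. On $A$ we have
$$\Div(t^m)=Y_0+mp^*L,\qquad \Div\Bigl(\frac{d(t^m)}{t^m}\wedge\omega\Bigr)=p^*K_Y-Y_0.$$
Thus $\Omega_Y^{\otimes m}$ is the pullback of an $m$-canonical form on $A$ with divisor $-m\Delta_A$, so $-\Div\Omega_Y$ is the crepant pullback of $\Delta_A$. The ramification index of $\nu$ over a prime divisor is the denominator of its coefficient in $\frac1m\Div(t^m)$. This index is $b$ if the coefficient in $\Delta_A$ is $1-\frac1b$, and it is $1$ if the coefficient is $1$. Hence the crepant pullback of $\Delta_A$ is $\widehat\Delta$.

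Moreover, $\frac1n\Div s=\nu^*\bigl(\frac1mY_0+p^*(\Delta_s-\Delta)\bigr)$. So $\widehat\Delta+\frac1n\Div s$ is the crepant pullback of $p^*\Delta_s+Y_0$. The pair $(A,p^*\Delta_s+Y_0)$ is lc exactly when $(Y,\Delta_s)$ is.

(3) The pair $(A,\Delta_A)$ is lc, and its lc centers are the $p^{-1}(V)$. So $(\widehat Y,\widehat\Delta)$ is lc, and each of its lc centers maps onto some $p^{-1}(V)$. Given $V$, choose $\omega$ so that $L=0$ near the generic point of $V$. Over a neighborhood of that point, $(\widehat Y,\widehat\Delta)=(Y,\Delta)\times\mathbb A^1$ is log smooth. Therefore $(\widehat Y,\widehat\Delta)$ is dlt, and exactly one lc center maps onto $p^{-1}(V)$. That center is normal, so it is the normalization of $p^{-1}(V)$ in $k(V)(t)$.

Let $\omega_V$ be the residue of $\omega$ on $V$. By the definition of $\Delta_V$, we have $L|_V=-(\Div\omega_V+\Delta_V)$. So the center is $\widehat V$, by the proof of (1), and the residue of $dt\wedge\omega$ is $\pm dt\wedge\omega_V$.
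\end{proof}

\subsection{Lifting complements}

\begin{thm}\label{thm: lift}
In Set-up \ref{setup}, let $V$ be a minimal lc center of $(Y,\Delta)$. There is a finite group $G$ of graded automorphisms of $R(V)$ with the following properties.
\begin{enumerate}
\item The image of the restriction $R(Y)\to R(V)$ is $R(V)^G$. If $V$ is a divisor, then $|G|\leq2$.
\item Each $g\in G$ is induced by a birational automorphism $\psi_g$ of $\widehat V$ such that $\psi_g^*\Omega_V=\pm\Omega_V$. The group $G$ preserves the set of lc elements of $R(V)$.
\item If $\sigma\in R(Y)_n$ restricts to an lc element of $R(V)_n$, then $\sigma$ is lc.
\end{enumerate}
In particular, if $R(V)^G_n$ contains an lc element, then $(Y,\Delta)$ has an $n$-complement.
\end{thm}
\begin{proof}
By Lemma \ref{lem: cone}, Theorem \ref{thm: centers} applies to $f:(\widehat Y,\widehat\Delta)\to C:=\Spec R(Y)$ and the minimal lc center $\widehat V$. Put $W:=f(\widehat V)$. Since $W$ is affine, the Stein factorization is
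$$\widehat V\xrightarrow{\ q\ }T:=\Spec R(V)\longrightarrow W.$$
Let $G$ be the Galois group of $T/W$. The group $k^*$ acts compatibly on $T$ and $W$, so it acts on $G$ by conjugation. The homomorphism $k^*\to\Aut(G)$ is trivial because $k^*$ is divisible. Hence $G$ preserves the grading of $R(V)$.

\medskip

(1) Since $W$ is closed in $C$, the image of $R(Y)$ is the coordinate ring of $W$. Since $W$ is normal, this ring is $R(V)^G$. The bound on $|G|$ is Theorem \ref{thm: centers}(3).

\medskip

(2) Choose a primitive element of $k(T)/k(W)$, and lift its minimal polynomial to a monic polynomial over $\mathcal O_{C,W}$. Over an open set $C^\circ\subset C$ meeting $W$, the lift defines a connected finite \'etale cover $C'\to C^\circ$. Its restriction to $W\cap C^\circ$ is the preimage $T^\circ\subset T$ of $W\cap C^\circ$.

The base change of $f$ to $C'$ still satisfies the hypotheses of Theorem \ref{thm: centers}. The preimage of $\widehat V$ is $\widehat V\times_WT^\circ$. This is the disjoint union of the graphs $\Gamma_g$ of the maps $g\circ q:q^{-1}(T^\circ)\to T^\circ$, for $g\in G$. Each $\Gamma_g$ is a minimal lc center with image $T^\circ$. The first projection identifies $\Gamma_g$ with an open subset of $\widehat V$, and the residue of $\Omega_Y$ with $\pm\Omega_V$. Theorem \ref{thm: centers}(4) gives a birational map $\Gamma_g\dashrightarrow\Gamma_1$ over $T^\circ$. Viewed as a birational automorphism $\psi_g$ of $\widehat V$, it satisfies
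$$q\circ\psi_g=g\circ q,\qquad \psi_g^*\Omega_V=\pm\Omega_V.$$

By Lemma \ref{lem: cone}(2), an element $s\in R(V)_n$ is lc if and only if $\ord_E(\Omega_V^{\otimes n}/s)\geq-n$ for every prime divisor $E$ over $\widehat V$. Since $q$ is proper, these $E$ are the divisorial valuations of $k(\widehat V)$ which are non-negative on $R(V)$. They are permuted by $\psi_g$, so $g$ preserves lc elements.

\medskip

(3) Put $s:=\sigma|_{\widehat V}$, and suppose that $\sigma$ is not lc. Let $c\in[0,1)$ be the largest number such that
$$\Theta:=\widehat\Delta+\tfrac cn\Div\sigma$$
gives an lc pair. Then $K_{\widehat Y}+\Theta\sim_{\Qq}0$, and $(\widehat Y,\Theta)$ has an lc center $U'$ on which $\sigma$ vanishes. The closed sets $f(U')$ and $W$ are $k^*$-invariant, so both contain the vertex of the cone $C$.

Since $s\neq0$, we have $\Theta=\widehat\Delta$ near the generic point of $\widehat V$. Take a dlt modification of $(\widehat Y,\Theta)$ which is an isomorphism over this point. The strict transform of $\widehat V$ is an lc center, and the pair induced on it is crepant to $(\widehat V,\frac cn\Div s)$. The latter is klt, because $(\widehat V,0)$ is klt, $(\widehat V,\frac1n\Div s)$ is lc, and $c<1$. So the strict transform is a minimal lc center. Theorem \ref{thm: centers}(1), applied on the modification, gives $W\subset f(U')$. Thus $\sigma$ vanishes on $W$, which contradicts $s\neq0$.
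\end{proof}

\section{Curves}\label{sec: curves}

In this section and the next, $V$ and $G$ are as in Theorem \ref{thm: lift}. The symbols $\omega$, $t$, $L$ and $\Delta_s$ now refer to the klt pair $(V,\Delta_V)$.

\begin{prop}\label{prop: curve}
Assume that $V$ is a curve and $\deg L>0$. Then $R(V)_6^G$ contains an lc element.
\end{prop}
\begin{proof}
Here $V\cong\mathbb P^1$, and the fraction field of $R(V)$ is $k(V)(t)$. As $G$ preserves the grading, it acts on $V$, and $g^*t\in k(V)\,t$ for all $g\in G$. Let $\pi:V\to V':=V/G$ be the quotient, and choose $\omega$ to be the pullback of a form on $V'$. Then $g^*(dt\wedge\omega)=\pm dt\wedge\omega$ gives $g^*t=\pm t$. So $G$ preserves each subspace $H^0(V,\lfloor nL\rfloor)$ of $k(V)$. It therefore preserves the ample divisor $L$, and hence also $\Delta_V$.

Write $K_V+\Delta_V=\pi^*(K_{V'}+\Delta')$. Below a point with coefficient $1-\frac1b$ and ramification index $r$, the coefficient of $\Delta'$ is $1-\frac1{rb}$. Also $\deg\Delta'<2$. So either $\Delta'$ has at most two components, or it has three, with denominators $(2,2,b)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In each case $\Delta'$ lies below a divisor with coefficients
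$$(1,1),\qquad(\tfrac12,\tfrac12,1),\qquad\text{or}\qquad(\tfrac12,\tfrac23,\tfrac56).$$
This divisor is a $6$-complement of $(V',\Delta')$, so it equals $-K_{V'}+\frac16\Div h$ for some $h\in k(V')$. Its crepant pullback is a $6$-complement of $(V,\Delta_V)$, given by the $G$-invariant element $ht^6$.
\end{proof}

\section{Explicit bounds on exceptional centers}\label{sec: exc}

We call $(V,\Delta_V)$ \emph{exceptional} if every non-zero homogeneous element of $R(V)$ of positive degree is klt. This holds if $L\equiv0$, and in particular if $V$ is a point.

\begin{lem}[{cf.\ \cite[Lemmas 2.4 and 3.1]{Log26}}]\label{lem: cover}
Assume that $(V,\Delta_V)$ is exceptional and $\dim V\leq2$. Let $n$ be the least positive integer with $R(V)_n\neq0$, and let $0\neq s\in R(V)_n$. Let $\psi$ be a birational automorphism of $\widehat V$ such that $\psi^*s=s$ and $\psi^*\Omega_V=\xi\Omega_V$ for a root of unity $\xi$. Then $[\Qq(\xi):\Qq]\leq22$. If $\dim V\leq1$, then $[\Qq(\xi):\Qq]\leq2$.
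\end{lem}
\begin{proof}
\noindent\textbf{Step 1}. We pass to a cyclic cover of $V$.

The map $\psi$ restricts to a birational automorphism of a general fiber of the function $s=ht^n$. After rescaling $s$, we may assume that this fiber is $\{s=1\}$. If $h=u^l$ with $u\in k(V)$ and $1<l\mid n$, then $ut^{n/l}\in R(V)$, against the choice of $n$. So $t^n=h^{-1}$ defines a cyclic field extension of $k(V)$ of degree $n$, which is the function field of the fiber. Let $\pi:F\to V$ be a smooth projective model of it, and consider the top form $\eta:=t\omega$ on $F$. Since
$$\Omega_V=\frac{ds}{ns}\wedge t\omega,$$
the birational automorphism of $F$ induced by $\psi$ multiplies $\eta$ by $\xi$.

\medskip

\noindent\textbf{Step 2}. We show that $H^0(F,K_F)=k\eta$.

On $F$ we have $\Div t=-\pi^*(K_V+\Delta_s)$, so $-\Div\eta$ is the crepant pullback of $\Delta_s$. Its coefficients are integers, and they are less than $1$ because $s$ is klt. Hence $\eta$ is regular.

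The space $H^0(F,K_F)$ is spanned by eigenvectors of the Galois group of $F/V$. Such an eigenvector is $ut^{j+1}\omega$, with $u\in k(V)^*$ and $0\leq j<n$. Let $P$ be any prime divisor on $V$, with coefficient $1-\frac1b$ in $\Delta_V$, and put $a:=\mult_P(\Div u-jK_V)\in\mathbb Z$. Let $P'\subset F$ be a prime divisor dominating $P$, with ramification index $r$. Then
$$0<\frac{\ord_{P'}(ut^{j+1}\omega)+1}{r}=a+1-(j+1)\mult_P\Delta_s\leq a-j\Bigl(1-\frac1b\Bigr)+\frac1b.$$
The right-hand side lies in $\frac1b\mathbb Z$, so $a\geq j(1-\frac1b)$. As $P$ is arbitrary, $\Div u+jL\geq0$, that is, $ut^j\in R(V)_j$. By the choice of $n$, we have $j=0$ and $u$ is constant.

\medskip

\noindent\textbf{Step 3}. We bound the middle Betti number.

By Step 2, $F$ is a point, a curve of genus one, or a surface with $p_g=1$. In the last case we replace $F$ by its minimal model. Then $K_F^2\geq0$, and Noether's formula gives
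$$b_2(F)=22-8h^1(\mathcal O_F)-K_F^2\leq22.$$
In all three cases, birational automorphisms of $F$ are biregular. By the Lefschetz principle we may take $k=\mathbb C$. Then $\xi$ is an eigenvalue of an automorphism of $H^{\dim F}(F,\Qq)$, and this space has dimension $1$, $2$, or at most $22$, respectively.
\end{proof}

\begin{prop}\label{prop: exc}
Assume that $(V,\Delta_V)$ is exceptional, $\dim V\leq2$, and either $L\equiv0$ or $|G|\leq2$. Then $R(V)^G_N$ contains an lc element for some $N\leq66$. If $\dim V\leq1$, we may take $N\in\{1,2,3,4,6\}$.
\end{prop}
\begin{proof}
Let $n$ be as in Lemma \ref{lem: cover}. Either $\dim R(V)_n=1$ or $|G|\leq2$, so $R(V)_n$ contains an eigenvector $s$ of $G$. Let $r$ be the order of its character, and put $N:=rn$. Then $s^r$ is an lc element of $R(V)^G_N$.

Let $\lambda$ be a primitive $N$-th root of unity. There is $g\in G$ with $g^*s=\lambda^{-n}s$. The composition of $\psi_g$ with the action of $\lambda\in k^*$ fixes $s$ and multiplies $\Omega_V$ by $\pm\lambda$. By Lemma \ref{lem: cover}, Euler's function satisfies $\varphi(N)=[\Qq(\pm\lambda):\Qq]\leq22$, and the largest integer with this property is $66$. If $\dim V\leq1$, then $\varphi(N)\leq2$, so $N\in\{1,2,3,4,6\}$.
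\end{proof}

\section{Proof of the main theorems}\label{sec: proof}

\subsection{Reduction to the semi-ample case}

The next lemma is standard; compare \cite[Sections 5 and 6]{BL23}.

\begin{lem}\label{lem: reduction}
Let $(X,B)$ be as in Theorem \ref{thm: main}. There is a pair $(Y,\Delta)$ as in Set-up \ref{setup}, with $Y$ birational to $X$ and $\lfloor\Delta\rfloor\neq0$, such that each $N$-complement of $(Y,\Delta)$ induces an $N$-complement of $(X,B)$ which is not klt.
\end{lem}
\begin{proof}
Let $D$ be a $\Qq$-complement of $(X,B)$ which is not klt, and let $(X',D')$ be a $\Qq$-factorial dlt modification of $(X,D)$. Let $B'$ be the coefficientwise maximum of $\lfloor D'\rfloor$ and the strict transform of $B$. Then $B'$ has standard coefficients and $\lfloor B'\rfloor\neq0$. The divisor $M:=D'-B'$ satisfies $0\leq M\leq\{D'\}$, so its support contains no lc center of $(X',D')$. For small rational $\delta>0$, the pair $(X',D'+\delta M)$ is therefore dlt, and
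$$K_{X'}+D'+\delta M\sim_{\Qq}\delta M\sim_{\Qq}-\delta(K_{X'}+B').$$
By the log MMP and log abundance in dimension at most three \cite{Kol+92,KMM94}, an MMP for this pair ends with a good minimal model $Y$. (If $X$ is klt Fano, then $X'$ is of Fano type, and \cite[Corollary 1.3.2]{BCHM10} suffices.) Let $\Delta$ be the image of $B'$. Then $(Y,\Delta)$ is as in Set-up \ref{setup}. Every contracted divisor lies in $\Supp M$, so $\lfloor\Delta\rfloor\neq0$.

Define all canonical divisors by the same form, and let $\Delta^+=-K_Y+\frac1N\Div_Yh$ be an $N$-complement of $(Y,\Delta)$. Put $B^+:=-K_X+\frac1N\Div_Xh$. The pairs $(X,B^+)$ and $(Y,\Delta^+)$ are crepant, so $(X,B^+)$ is lc and not klt. Let $\beta:Z\to X'$ and $\gamma:Z\to Y$ be a common resolution. Since we ran a $-(K_{X'}+B')$-MMP,
$$\beta^*(K_{X'}+B')\leq\gamma^*(K_Y+\Delta)\leq\tfrac1N\Div_Zh.$$
Pushing forward to $X$ gives $B\leq B^+$.
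\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $(Y,\Delta)$ as in Lemma \ref{lem: reduction} and a minimal lc center $V$. By Theorem \ref{thm: lift}, it is enough to find an lc element of $R(V)^G_N$ with $N$ as stated.

\medskip

\noindent\textbf{Case 1}. $\dim V\leq1$. We apply Proposition \ref{prop: exc} if $K_V+\Delta_V\equiv0$, and Proposition \ref{prop: curve} otherwise. Both give $N\in\{1,2,3,4,6\}$. This proves part (1). From now on $\dim X=3$ and $\dim V=2$, so $|G|\leq2$.

\medskip

\noindent\textbf{Case 2}. $(V,\Delta_V)$ is exceptional. Proposition \ref{prop: exc} gives $N\leq66$.

\medskip

\noindent\textbf{Case 3}. $(V,\Delta_V)$ is not exceptional. This pair is klt and $-(K_V+\Delta_V)$ is semi-ample, so it has a klt $\Qq$-complement. By Lemma \ref{lem: segment}, it also has one which is not klt. Part (1) gives an lc element $s\in R(V)_n$ with $n\leq6$. By Theorem \ref{thm: lift}(2), the product $\prod_{g\in G}g^*s$ is lc. It is $G$-invariant and has degree at most $12$.
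\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: BL}]
Since $X$ is klt and $-K_X$ is ample, $(X,0)$ has a klt $\Qq$-complement. Since $X$ is non-exceptional, Lemma \ref{lem: segment} gives a $\Qq$-complement which is not klt. By Theorem \ref{thm: main}, $X$ has an $N$-complement with $N\leq66<192\cdot (42)!\cdot 84^{128\cdot 42^5}$.
\end{proof}

\end{document}
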